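\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
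\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Simple \cstar-algebras with isomorphic coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakai asked whether a simple, separable, nonunital \cstar-algebra can be recovered from its corona. We construct continuum many such algebras, no two of them stably isomorphic, whose coronas are all isomorphic under the Continuum Hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

The corona of a nonunital \cstar-algebra $A$ is the quotient $\cQ(A)=\cM(A)/A$ of its multiplier algebra. A question attributed to Sakai, and recorded by Elliott in 1974 (\cite{Ell}, see also \cite[\S 4.4]{FGVV}), asks whether two simple, separable, nonunital \cstar-algebras with isomorphic coronas must be isomorphic.

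There is one elementary way of changing an algebra without changing its corona. If $p\in A$ is a projection, then $\cQ((1-p)A(1-p))\cong\cQ(A)$. For example, the AF algebras with dimension ranges $\bbZ[\frac12]\cap[0,1)$ and $\bbZ[\frac12]\cap[0,\frac34)$ have the same corona. For simple $A$ this operation preserves the isomorphism class of $A\otimes\cK$, where $\cK$ denotes the compact operators. The substance of Sakai's question is therefore whether the corona determines a simple separable algebra up to stable isomorphism, or equivalently, up to Morita equivalence.

The known results point towards a positive answer. Elliott obtained one for stabilizations of UHF algebras (\cite{Ell}), and Farah and Szab\'o for stabilizations of strongly self-absorbing algebras (\cite{FaSz}). Vignati proved that under forcing axioms all isomorphisms between coronas of separable \cstar-algebras are topologically trivial (\cite{Vi}). The Continuum Hypothesis ($\CH$) does produce nontrivial automorphisms of coronas of simple algebras (\cite{PhWe}, \cite{CoFa}), but these constructions do not relate the coronas of two different algebras. Very recently Farah proved in $\ZFC$ that automorphisms of the Calkin algebra preserve the Fredholm index and fix all invertible extension classes, and he points to this as a reason to hope for a positive answer to Sakai's question (\cite{Fa}).

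Both separability and simplicity matter. Sakai found nonseparable simple algebras with finite-dimensional coronas (\cite{Sa}). Without simplicity, $\CH$ gives unexpected isomorphisms between coronas of direct sums of unital algebras (\cite{Gh}, see also \cite{AFT}). These come from the countable saturation of reduced products, and that argument depends on the summands being independent of each other. In a simple algebra, by contrast, each nonzero corner determines the whole algebra up to stable isomorphism.

We show that under $\CH$ the answer to Sakai's question is negative, even up to stable isomorphism.

\begin{thm}\label{T.main}
There are simple, separable, nonunital \cstar-algebras $A_\beta$, for $\beta\in\{0,1\}^{\bbN}$, with the following properties.
\begin{enumerate}
\item\label{main.1} Each $A_\beta$ is stably isomorphic to $A_\gamma$ for only countably many $\gamma$.
\item\label{main.2} If $\CH$ holds, then $\cQ(A_\beta)\cong\cQ(A_\gamma)$ for all $\beta$ and $\gamma$.
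\end{enumerate}
\end{thm}

In particular, if $\ZFC$ is consistent then it does not prove that the corona determines the stable isomorphism class. Theorem~\ref{T.main} also has a consequence that requires no additional axioms.

\begin{coro}\label{C.ee}
There are $2^{\aleph_0}$ simple, separable, nonunital \cstar-algebras, no two of them stably isomorphic, whose coronas are elementarily equivalent.
\end{coro}

The algebras $A_\beta$ have a bounded trace and are not exact, and their coronas are simple and purely infinite. We make no claim about stable or nuclear algebras (see Question~\ref{Q}), or about the existence of the isomorphisms when $\CH$ fails.

The proof rests on a count. If $A$ has a bounded trace, then an element of $\cQ(A)$ is assembled from elements of smaller and smaller corners of $A$. At a fixed precision, the unitary group of $M_k$ has about $e^{\eta k^2}$ points for a constant $\eta>0$, while the unit ball of a corner of relative size $\delta$ has only $e^{O(\delta^2k^2)}$ points. Hence a few elements of small corners cannot tell a suitably chosen $k$-dimensional block of $A$ from all the other blocks. The sequence $\beta$ records which of these chosen blocks occur in $A_\beta$. It can be read off a single finite tuple of operators, but the corona does not see it.

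Several ingredients are borrowed. Counting matricial approximants in this manner goes back to Szarek (\cite{Sz}) and to Voiculescu's free entropy (\cite{Vo96}). We obtain simplicity by inserting finite-dimensional representations, as Goodearl and Dadarlat do (\cite{Go}, \cite{Da00}). The algebras are distinguished by the separability argument of Junge and Pisier (\cite{JuPi}), with property (T) used as in \cite{Vo90} and \cite{Wa}. Shifting summands along a finely sampled path is a standard device in uniqueness theorems (see \cite{Da95}). Finally, our isomorphism is the limit of an $\aleph_1$-sequence of unitary conjugations, as in \cite{PhWe} and \cite{CoFa}, except that the unitaries belong to a third corona that includes the two given ones.

We construct the algebras in \S\ref{S.algebras} and prove Theorem~\ref{T.main}\eqref{main.1} in \S\ref{S.noniso}. In \S\ref{S.corners} we compare small corners of different $A_\beta$, and in \S\ref{S.patching} we patch these comparisons together. The isomorphisms are built in \S\ref{S.iso}, and this is the only step that uses $\CH$. Corollary~\ref{C.ee} and the remaining properties of the examples are proved in \S\ref{S.final}.

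\subsection{Conventions and two standard facts}\label{S.prelim}
We write $\bbN=\{1,2,\dots\}$, and $\tr$ is the normalized trace on $M_k$. Intervals of $\bbN$ called $I$ or $J$ are finite and nonempty.

Let $\Gamma=\SL_3(\bbZ)$, fix a finite generating set $\Sigma\subseteq\Gamma$ with $1\in\Sigma$, and let $d=|\Sigma|$. Since $\Gamma$ has property (T) (see \cite{BHV}), there is $\kappa\geq1$ such that every unitary representation $\sigma$ of $\Gamma$ on a Hilbert space $H$ and every $X\in H$ satisfy
\begin{equation}\label{Eq.T}
\dist(X,H^\sigma)\leq\kappa\max_{g\in\Sigma}\|\sigma(g)X-X\|,
\end{equation}
where $H^\sigma$ is the space of invariant vectors. For a prime $p$, the action of $\Gamma$ on the projective plane over $\bbZ/p\bbZ$ is doubly transitive, so $\Gamma$ has an irreducible unitary representation of dimension $p^2+p$. By Bertrand's postulate, for every $K\geq12$ it has one whose dimension lies in $(K/8,K/2]$.

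The second fact is an instance of concentration of measure (see e.g., \cite[Corollary~17]{MeMe}). There is a constant $\eta>0$ such that, for every $k$, the set $\{u\in U(k)\mid\re\tr(u)>\frac12\}$ has Haar measure at most $e^{-\eta k^2}$. Suppose that $\Omega\subseteq U(k)$ is maximal with the property that
\begin{equation}\label{Eq.separated}
\re\tr(b'b^*)\leq\tfrac12\quad\text{for all distinct $b$ and $b'$ in $\Omega$.}
\end{equation}
Then $\Omega$ is finite, by compactness. By maximality, $|\Omega|$ translates of the above set cover $U(k)$, and so $|\Omega|\geq e^{\eta k^2}$.

\section{The algebras}\label{S.algebras}

We first build a UHF algebra $C=\overline{\bigcup_nC_n}$, where
\[
C_0=M_{16},\qquad C_n=C_{n-1}\otimes M_2\otimes\cB(H_n)\cong M_{K_n},
\]
together with projections $f_n\in\cB(H_n)$ of normalized trace at least $1-2^{-n-1}$.

Suppose that $C_{n-1}$ is given. Choose an irreducible unitary representation $\sigma_n$ of $\Gamma$ whose dimension $k_n$ lies in $(K_{n-1}/8,K_{n-1}/2]$. The projection $f_1\cdots f_{n-1}$ has trace at least $\frac12$, so we can and will identify $M_{k_n}$ with a corner of $C_{n-1}$ whose unit is below $f_1\cdots f_{n-1}$. Choose a finite set $\Omega_n\subseteq U(k_n)$ that satisfies \eqref{Eq.separated} and $|\Omega_n|\geq e^{\eta k_n^2}$, and let
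\[
\Lambda_n=\{*_n\}\cup(\{0,1,\dots,n\}\times\Omega_n).
\]
The elements of $\Lambda_n$ are called \emph{slots}, and $\{l\}\times\Omega_n$ is the $l$-th \emph{layer}. Let $H_n\supseteq\ell_2(\Lambda_n)$ be a Hilbert space of dimension $2^{n+1}|\Lambda_n|$. For $\alpha\in\Lambda_n$ let $e_\alpha\in\cB(H_n)$ be the corresponding rank one projection, and let $f_n=1-\sum_{\alpha\in\Lambda_n}e_\alpha$. This completes the recursion. Note that $K_n\geq8K_{n-1}$, hence $2^n<k_n<k_{n+1}$.

Let $R$ be the weak closure of $C$ in its tracial representation. Using the copies of $M_2$ added in the first $m$ steps, let
\[
p_m=e_{22}\otimes\dots\otimes e_{22}\otimes e_{11}\in C_m .
\]
These projections are orthogonal, $p_m$ has trace $2^{-m}$, and $\sum_mp_m=1$ strongly. They commute with every $\cB(H_n)$. Write $p_I=\sum_{m\in I}p_m$ and $P_m=p_1+\dots+p_m$.

By a \emph{tuple} we mean a $(d+1)$-tuple $S=((S_g)_{g\in\Sigma},S_\bullet)$, and its norm is the largest norm of an entry. For $y\in M_{k_n}$ consider the following tuple in $M_{k_n}\subseteq C_{n-1}$:
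\[
\pi_n(y)=((\sigma_n(g))_{g\in\Sigma},y).
\]
A \emph{polynomial over $C_c$} is a noncommutative $^*$-polynomial in $d+1$ variables with coefficients from $C_c$; the coefficients are not assumed to commute with the variables. It is \emph{rational} if its coefficients are matrices over $\bbQ+i\bbQ$.

\begin{definition}\label{D.test}
A \emph{test} is a triple $t=(I,c,x)$ such that $I$ is an interval, $c\geq\max I$, $x=p_Ix_0p_I$ for a rational polynomial $x_0$ over $C_c$, and $\|x(S)\|\leq1$ for every tuple $S$ of contractions in $R$. With $m=\min I$, the \emph{tolerance} and the \emph{weight} of $t$ are
\[
\e(t)=1/m,\qquad w(t)=2^{9-2m}\log(1+4m).
\]
A finite set of tests is \emph{light} if the sum of their weights is at most $\eta/2$.
\end{definition}

\begin{lemma}\label{L.twins}
There are $b_n\in\Omega_n$, for $n\in\bbN$, with the following property. If $\cT$ is light, then for all sufficiently large $n$ and all $0\leq l\leq n$ there is $b\in\Omega_n\setminus\{b_n\}$ such that every $t=(I,c,x)$ in $\cT$ satisfies
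\begin{equation}\label{Eq.twin}
\left\|x(\pi_n(\tfrac lnb))-x(\pi_n(\tfrac lnb_n))\right\|\leq\e(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $t=(I,c,x)$ be a test, let $m=\min I$, and let $n>c$. For every contraction $y\in M_{k_n}$, the element $x(\pi_n(y))$ lies in the unit ball of $p_IC_{n-1}p_I$. This is a matrix algebra of some size $N\leq2^{1-m}K_{n-1}\leq2^{4-m}k_n$. By the usual comparison of volumes, its unit ball can be partitioned into at most
\[
(1+4m)^{2N^2}\leq e^{w(t)k_n^2}
\]
pieces of diameter at most $1/m$.

Suppose that $\cT$ is light, that $c<n$ for all $(I,c,x)\in\cT$, and that $0\leq l\leq n$. Classify the elements $b$ of $\Omega_n$ according to the pieces that contain $x(\pi_n(\frac lnb))$, as $(I,c,x)$ ranges over $\cT$. There are at most $e^{\eta k_n^2/2}$ classes. Hence at most this many elements of $\Omega_n$ are alone in their class. Call these elements \emph{$(\cT,l)$-isolated}.

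There are only countably many light sets, say $\cT_1,\cT_2,\dots$. Given $n$, consider those $\cT_h$ with $h\leq n$ all of whose tests satisfy $c<n$. At most $n(n+1)e^{\eta k_n^2/2}$ elements of $\Omega_n$ are $(\cT_h,l)$-isolated for one of these sets and some $l$. Since $k_n>2^n$, this is less than $|\Omega_n|$ for all large $n$. For such $n$ let $b_n$ be any of the remaining elements, and for other $n$ choose $b_n$ arbitrarily.
\end{proof}

Fix such a sequence $(b_n)$. Given a test $t=(I,c,x)$ and $n>c$, a slot $(l,b)\in\Lambda_n$ is a \emph{$t$-twin} if $b\neq b_n$ and \eqref{Eq.twin} holds.

For $\beta\in\{0,1\}^\bbN$ we attach a tuple in $M_{k_n}$ to each slot $\alpha\in\Lambda_n$:
\[
S^\beta_\alpha=
\begin{cases}
\pi_n(\frac lnb)&\text{if $\alpha=(l,b)$ and $b\neq b_n$,}\\
0&\text{if $\alpha=(l,b_n)$,}\\
\pi_n(\beta(n)b_n)&\text{if $\alpha=*_n$.}
\end{cases}
\]
Only the tuples attached to the slots $*_n$ depend on $\beta$. For $c\geq0$ let
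\[
T_{\beta,c}=\sum_{n>c}\sum_{\alpha\in\Lambda_n}S^\beta_\alpha e_\alpha,\qquad T_\beta=T_{\beta,0}.
\]
The $n$-th summand is a tuple of contractions in $C_n$ supported on $f_1\cdots f_{n-1}(1-f_n)$. These projections are orthogonal, and so the series converges strongly to a tuple of contractions in $R$. Define
\[
B_\beta=\cst(C,T_\beta),\qquad A_\beta=\overline{\textstyle\bigcup_mP_mB_\beta P_m}.
\]
If $\beta$ and $\gamma$ differ in only finitely many places, then $T_\beta-T_\gamma$ is a tuple in $C$, and therefore $B_\beta=B_\gamma$. Also, the algebras $\cst(C_c,T_{\beta,c})$ increase with $c$, and their union is dense in $B_\beta$.

For $n>c$ and $\alpha\in\Lambda_n$ let
\[
q_{c,\alpha}=f_{c+1}\cdots f_{n-1}e_\alpha,\qquad Q_{c,n}=\sum_{\alpha\in\Lambda_n}q_{c,\alpha},\qquad Q_{c,\infty}=\prod_{n>c}f_n .
\]
For a fixed $c$, the projections $q_{c,\alpha}$ and $Q_{c,\infty}$ are nonzero and orthogonal, and their sum is $1$. They commute with $C_c$ and with the entries of $T_{\beta,c}$. We have $T_{\beta,c}q_{c,\alpha}=S^\beta_\alpha q_{c,\alpha}=q_{c,\alpha}S^\beta_\alpha$ and $T_{\beta,c}Q_{c,\infty}=0$. Therefore every polynomial $x$ over $C_c$ has the orthogonal decomposition
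\begin{equation}\label{Eq.blocks}
x(T_{\beta,c})=x(0)Q_{c,\infty}+\sum_{n>c}\sum_{\alpha\in\Lambda_n}x(S^\beta_\alpha)q_{c,\alpha},
\end{equation}
in which $x(S^\beta_\alpha)\in C_{n-1}$ for $\alpha\in\Lambda_n$. Some slot in $\Lambda_{c+1}$ carries the zero tuple, hence
\begin{equation}\label{Eq.norm}
\|x(T_{\beta,c})\|=\sup_\alpha\|x(T_{\beta,c})q_{c,\alpha}\|,\quad\text{and each $x(T_{\beta,c})q_{c,\alpha}$ belongs to $C$.}
\end{equation}

\begin{proposition}\label{P.simple}
Every $A_\beta$ is simple, separable, and nonunital.
\end{proposition}

\begin{proof}
A nonzero $^*$-homomorphism defined on $B_\beta$ is isometric on the simple unital subalgebra $C$. By \eqref{Eq.norm} it preserves the norm of every $x(T_{\beta,c})$, and these elements are dense. Thus $B_\beta$ is simple, and so is its hereditary subalgebra $A_\beta$. The projections $P_m$ form a strictly increasing approximate unit for $A_\beta$, which is therefore nonunital. Separability is clear.
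\end{proof}

\begin{lemma}\label{L.dense}
If $a\in p_IB_\beta p_I$, $\|a\|<1$, and $\delta>0$, then there is a test $(I,c,x)$ such that $\|a-x(T_{\beta,c})\|<\delta$.
\end{lemma}

\begin{proof}
We may assume that $a\in\cst(C_c,T_{\beta,c})$ for some $c\geq\max I$. The supremum of $\|x(S)\|$ over all tuples $S$ of contractions in $R$ is a \cstar-seminorm on the polynomials over $C_c$. Evaluation at $T_{\beta,c}$ maps the completion onto $\cst(C_c,T_{\beta,c})$, so $a$ has a preimage of norm less than $1$. Approximate this preimage by a rational polynomial $x_0$ and take $x=p_Ix_0p_I$.
\end{proof}

\section{Stable isomorphism classes}\label{S.noniso}

For a tuple $S$ in a \cstar-algebra $E$, consider the element
\[
Z_n(S)=\sum_{g\in\Sigma}S_g\otimes\overline{\sigma_n(g)}+S_\bullet\otimes\overline{b_n}
\]
of $E\otimes M_{k_n}$, where the bar denotes entrywise conjugation. Let $\theta=1/(450\kappa^2)$.

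\begin{lemma}\label{L.gap}
If $\beta(n)=1$ then $\|Z_n(T_\beta)\|=d+1$, and if $\beta(n)=0$ then $\|Z_n(T_\beta)\|\leq d+1-\theta$.
\end{lemma}

\begin{proof}
The norm of $Z_n(T_\beta)$ is the supremum of $\|Z_n(S^\beta_\alpha)\|$ over all slots $\alpha$. A nonzero $S^\beta_\alpha$ has the form $\pi_{n'}(y)$, and $Z_n(\pi_{n'}(y))$ is unitarily equivalent to the operator
\[
L(X)=\sum_{g\in\Sigma}\sigma_{n'}(g)X\sigma_n(g)^*+yXb_n^*
\]
on the space of $k_{n'}\times k_n$ matrices with the Hilbert--Schmidt norm. If $\beta(n)=1$ then $\pi_n(b_n)$ occurs, and for this tuple $L(1)=(d+1)1$. This proves the first assertion.

Suppose that $\beta(n)=0$ and that $\|L\|>d+1-\theta$ for one of the tuples $\pi_{n'}(y)$ that occur. Choose unit vectors $X$ and $X'$ with $\re\langle L(X),X'\rangle>d+1-\theta$. The $d+1$ summands of $L(X)$ have norm at most $1$, so the inner product of each of them with $X'$ has real part greater than $1-\theta$. Hence each of them is within $\delta=\sqrt{2\theta}=1/(15\kappa)$ of $X'$. One of the summands is $X$, because $1\in\Sigma$, and so all of them are within $2\delta$ of $X$.

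By \eqref{Eq.T}, some intertwiner $X_0$ of $\sigma_n$ and $\sigma_{n'}$ satisfies $\|X-X_0\|\leq2\kappa\delta<1$. By Schur's Lemma, $n'=n$ and $X_0$ is a scalar matrix. Since $\beta(n)=0$, the matrix $y$ is either $0$ or $\frac lnb$ for some $b\in\Omega_n\setminus\{b_n\}$. Thus $\re\tr(yb_n^*)\leq\frac12$, and
\[
\tfrac12(1-2\kappa\delta)\leq\tfrac12\|X_0\|\leq\|yX_0b_n^*-X_0\|\leq2\delta+4\kappa\delta\leq6\kappa\delta .
\]
This gives $14\kappa\delta\geq1$, contrary to the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{main.1}]
Let $E$ be a separable \cstar-algebra. For every $\gamma$ such that $B_\gamma$ embeds into $E$, fix an embedding and let $T'_\gamma$ be the image of $T_\gamma$. Then $\|Z_n(T'_\gamma)\|=\|Z_n(T_\gamma)\|$ for all $n$. By Lemma~\ref{L.gap}, $\|T'_\gamma-T'_{\gamma'}\|\geq\theta/(d+1)$ whenever $\gamma\neq\gamma'$. As $E^{d+1}$ is separable, $B_\gamma$ embeds into $E$ for only countably many $\gamma$. Now take $E=A_\beta\otimes\cK$ and note that $B_\gamma\cong M_2(p_1B_\gamma p_1)$ embeds into $A_\gamma\otimes\cK$.
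\end{proof}

\section{Small corners}\label{S.corners}

From here until the end of \S\ref{S.iso} we fix $\beta$, and we compare $A_\beta$ with the algebra $A_0$ given by the zero sequence. All unitaries used in the comparison belong to the von Neumann algebra $\cW\subseteq R$ generated by the algebras
\[
\cW_n=\bbC f_n\oplus\cB(\ell_2(\Lambda_n))\subseteq\cB(H_n),\qquad n\in\bbN .
\]
It commutes with every $p_m$, and its center contains all $Q_{c,n}$ and $Q_{c,\infty}$. For $s\geq0$ we have $\cW=\cW^{\leq s}\otimes\cW^{>s}$, where the two factors are generated by the $\cW_n$ with $n\leq s$ and with $n>s$. The first factor is included in $C_s$ and the second commutes with $C_s$. The projection $Q_{s,\infty}$ is minimal and central in $\cW^{>s}$, and it therefore defines a character $\chi_s$ of $\cW^{>s}$. The \emph{truncation}
\[
W\mapsto W^{\leq s}=(\mathrm{id}\otimes\chi_s)(W)
\]
is a unital $^*$-homomorphism from $\cW$ onto $\cW^{\leq s}$.

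We identify a permutation $v_n$ of $\Lambda_n$ with the unitary in $\cW_n$ that permutes the basis of $\ell_2(\Lambda_n)$ accordingly and satisfies $v_nf_n=f_n$. Since $\|v_n-1\|_2\leq2\cdot2^{-(n+1)/2}$, every product $\prod_{n>s}v_n$ converges strongly to a unitary in $\cW^{>s}$.

\begin{definition}\label{D.neutral}
Let $t=(I,c,x)$ be a test. For $n>c$ let $N(t,n)\subseteq\cB(\ell_2(\Lambda_n))$ be the \cstar-algebra generated by $1-f_n$ and the matrix units between $t$-twins that lie in the same layer. For $s\geq c$ let
\[
\cN(t,s)=\{W\in\cW^{>s}\mid WQ_{s,n}\in(N(t,n)\otimes\cW^{>n})Q_{s,n}\text{ for all }n>s\}.
\]
\end{definition}

This is a unital \cstar-subalgebra of $\cW^{>s}$.

\begin{lemma}\label{L.neutral}
Let $t=(I,c,x)$ be a test and let $c\leq s\leq s'$.
\begin{enumerate}
\item\label{N.1} If $W\in\cN(t,s)$ then $W^{\leq s'}\in\cN(t,s)$.
\item\label{N.2} If, for each $n>s'$, the permutation $v_n$ of $\Lambda_n$ preserves the layers and moves only $t$-twins, then $\prod_{n>s'}v_n\in\cN(t,s)$.
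\item\label{N.3} If $V\in\cN(t,s)$ is a unitary, then $\|[V,x(T_{\gamma,c})]\|\leq2\e(t)$ for every $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{N.1} The element $W^{\leq s'}$ belongs to $\cW_{s+1}\otimes\dots\otimes\cW_{s'}$. If $s<n\leq s'$, then $W^{\leq s'}Q_{s,n}=(WQ_{s,n})^{\leq s'}$, and this has the required form. If $n>s'$, then $Q_{s,n}\leq f_{s+1}\cdots f_{s'}$, and so $W^{\leq s'}Q_{s,n}$ is a scalar multiple of $Q_{s,n}$.

\eqref{N.2} Put $v_n=1$ for $s<n\leq s'$. For $n>s$ we have $v_n(1-f_n)\in N(t,n)$, and the product agrees with $v_n\prod_{n'>n}v_{n'}$ on $Q_{s,n}$.

\eqref{N.3} In the expansion \eqref{Eq.blocks} of $x(T_{\gamma,c})$, replace $x(S^\gamma_\alpha)$ with $x(\pi_n(\frac lnb_n))$ whenever $n>s$ and $\alpha$ is a $t$-twin in the $l$-th layer of $\Lambda_n$. The resulting element $a$ is within $\e(t)$ of $x(T_{\gamma,c})$, so it suffices to check that $V$ commutes with $a$. For $c<n\leq s$, it commutes with $aQ_{c,n}$ because this element belongs to $C_s$. It commutes with $x(0)Q_{c,\infty}$ because $x(0)\in C_c$. For $n>s$ we have $Q_{c,n}\leq Q_{s,n}$, so $V$ agrees on $Q_{c,n}$ with an element of $N(t,n)\otimes\cW^{>n}$. This algebra commutes with $aQ_{c,n}$, since the $t$-twins in any one layer now have the same coefficient.
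\end{proof}

A \emph{selection} $\mu$ chooses a slot $\mu(n,l)$ in the $l$-th layer of $\Lambda_n$, for all $n$ and all $0\leq l\leq n$. It \emph{serves} a test $t$ if, for all sufficiently large $n$, the slots $\mu(n,0),\dots,\mu(n,n)$ are $t$-twins. Let $u_{\mu,n}$ be the identity permutation of $\Lambda_n$ if $\beta(n)=0$, and let it be the cycle
\[
*_n\mapsto\mu(n,n)\mapsto\mu(n,n-1)\mapsto\dots\mapsto\mu(n,0)\mapsto *_n
\]
if $\beta(n)=1$. Write $u_\mu^{>s}=\prod_{n>s}u_{\mu,n}$.

\begin{lemma}\label{L.shift}
Suppose that $\mu$ serves $t=(I,c,x)$. Then the following holds for all sufficiently large $s\geq c$. If $\gamma$ and $\gamma'$ agree on $[1,s]$, if $\gamma(n)=\beta(n)$ and $\gamma'(n)=0$ for all $n>s$, and if $W=Vu_\mu^{>s}V^*$ for a unitary $V\in\cN(t,s)$, then
\[
\|Wx(T_{\gamma,c})W^*-x(T_{\gamma',c})\|\leq7\e(t).
\]
\end{lemma}

\begin{proof}
Write $\e=\e(t)$ and $x_{n,l}=x(\pi_n(\frac lnb_n))$. A polynomial is Lipschitz on tuples of contractions. Hence, if $s$ is large enough, then for all $n>s$ every $\mu(n,l)$ is a $t$-twin and $\|x_{n,l}-x_{n,l-1}\|\leq\e$ for $1\leq l\leq n$. By two applications of Lemma~\ref{L.neutral}\eqref{N.3}, it suffices to obtain the bound $3\e$ when $V=1$.

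We use \eqref{Eq.blocks}. The parts of $x(T_{\gamma,c})$ and $x(T_{\gamma',c})$ under $Q_{c,\infty}$, and under $Q_{c,n}$ for $n\leq s$, coincide and commute with $u_\mu^{>s}$. Fix $n>s$. The factors $u_{\mu,n'}$ with $s<n'<n$ act as the identity on $Q_{c,n}$, and those with $n'>n$ commute with $C_n$. Conjugation by $u_\mu^{>s}$ therefore sends $x(T_{\gamma,c})Q_{c,n}$ to
\[
\sum_{\alpha\in\Lambda_n}x(S^\gamma_\alpha)q_{c,u_{\mu,n}(\alpha)} .
\]
It remains to compare $x(S^\gamma_\alpha)$ with $x(S^{\gamma'}_{\alpha'})$, where $\alpha'=u_{\mu,n}(\alpha)$. They are equal unless $\beta(n)=1$ and $\alpha$ lies on the cycle. In that case there are three possibilities. If $\alpha=*_n$, the first element is $x_{n,n}$ and the second is within $\e$ of it. If $\alpha=\mu(n,l)$ with $l\geq1$, they are within $\e$ of $x_{n,l}$ and $x_{n,l-1}$, respectively, and hence within $3\e$ of each other. If $\alpha=\mu(n,0)$, both are equal to $x(\pi_n(0))$.
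\end{proof}

\section{Patching}\label{S.patching}

A \emph{requirement} is a sequence $\rho$ of tests $t_j=(I_j,c_j,x_j)$ such that the intervals $I_1<I_2<\dots$ partition $\bbN$. In particular $\e(t_j)\to0$ and $\sum_jw(t_j)<\infty$. A selection \emph{serves} $\rho$ if it serves all but finitely many $t_j$.

Since $P_m\to1$ strongly, we can identify $\cM(A_\gamma)$ with the idealizer of $A_\gamma$ in $R$. For every $\gamma$, a requirement $\rho$ defines a multiplier
\[
z_{\rho,\gamma}=\sum_jx_j(T_{\gamma,c_j})\in\cM(A_\gamma).
\]
The proof of the next lemma uses Elliott's decomposition of a multiplier into two block-diagonal ones (\cite{Ell}).

\begin{lemma}\label{L.span}
For every $\gamma$, the images of the multipliers $z_{\rho,\gamma}$ linearly span $\cQ(A_\gamma)$.
\end{lemma}

\begin{proof}
Let $a\in\cM(A_\gamma)$ satisfy $\|a\|<1$. Choose $m_1<m_2<\dots$ so that $(1-P_{m_{j+1}})aP_{m_j}$ and $P_{m_j}a(1-P_{m_{j+1}})$ have norm less than $2^{-j}$. Let $E_1=P_{m_1}$ and $E_j=P_{m_j}-P_{m_{j-1}}$ for $j>1$. The series
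\[
\sum_j\bigl((1-P_{m_{j+1}})aE_j+E_ja(1-P_{m_{j+1}})\bigr)
\]
converges in $A_\gamma$. Subtracting it from $a$ leaves
\[
\sum_j(E_{2j-1}+E_{2j})a(E_{2j-1}+E_{2j})+\sum_j(E_{2j}aE_{2j+1}+E_{2j+1}aE_{2j}).
\]
Each of these two sums has the form $\sum_ja_j$, where the intervals $I_j$ partition $\bbN$, $a_j\in p_{I_j}B_\gamma p_{I_j}$, and $\|a_j\|<1$. Apply Lemma~\ref{L.dense} to $a_j$ with $\delta=1/j$.
\end{proof}

\begin{lemma}\label{L.serve}
For every countable set of requirements there is a selection that serves all of them.
\end{lemma}

\begin{proof}
Remove finitely many tests from each requirement so that the total weight of all remaining tests is at most $\eta/2$, and enumerate the remaining tests. By Lemma~\ref{L.twins} there are $n_1<n_2<\dots$ such that, for $n\geq n_h$, every layer of $\Lambda_n$ contains a slot that is a twin for each of the first $h$ tests. Let $\mu(n,l)$ be such a slot when $n_h\leq n<n_{h+1}$, and let it be arbitrary when $n<n_1$.
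\end{proof}

From now on $U$, with or without decorations, denotes a sequence $(U(m))_{m\in\bbN}$ of unitaries in $\cW$. We say that $U$ has \emph{type $\mu$} if for every $m$ there are $s$ and $g\in\cW^{\leq s}$ such that $U(m)=gu_\mu^{>s}$. In this case
\begin{equation}\label{Eq.type}
U(m)=U(m)^{\leq s}u_\mu^{>s}\quad\text{for all sufficiently large $s$ (depending on $m$).}
\end{equation}

A \emph{marked requirement} is a requirement together with integers $s_j\geq c_j$, one for each of its tests. Let $F$ be a finite nonempty set of marked requirements. An \emph{$F$-interval} is the interval of a test that occurs in a member of $F$. An \emph{$(F,r)$-window} is an interval that can be covered by at most $r$ many $F$-intervals. For an interval $J$, let $\cN(F,J)$ be the intersection of the algebras $\cN(t_j,s_j)$ over the finitely many marked tests that occur in members of $F$ and whose intervals meet $J$. Let
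\[
\Delta_{F,J}(U,U')=\inf_V\max_{m\in J}\|VU(m)V^*-U'(m)\|,
\]
where $V$ ranges over the unitary group of $\cN(F,J)$. This is a pseudometric, and it does not increase when $F$ or $J$ is made smaller.

\begin{definition}\label{D.sim}
We write $U\sim_FU'$ if, for every $r$, we have $\Delta_{F,J}(U,U')\to0$ as $J$ ranges over $(F,r)$-windows and $\min J\to\infty$.
\end{definition}

This is an equivalence relation, and $U\sim_FU'$ implies $U\sim_{F'}U'$ for every nonempty $F'\subseteq F$. The following proposition handles both the successor and the limit stages of the recursion in \S\ref{S.iso}.

\begin{proposition}\label{P.patch}
Let $F_1\subseteq F_2\subseteq\dots$ be finite nonempty sets of marked requirements. Suppose that, for every $i$, the sequence $U_i$ has type $\mu_i$, the selection $\mu_i$ serves all members of $F_i$, and $U_{i+1}\sim_{F_i}U_i$. If $\mu$ serves all members of $\bigcup_iF_i$, then there is $U$ of type $\mu$ such that $U\sim_{F_i}U_i$ for all $i$.
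\end{proposition}

\begin{proof}
For every $i$ we partition $\bbN$ into intervals $[m_j,m_{j+1})$, called \emph{$i$-blocks}. Here $m_1=1$, and $m_{j+1}-1$ is the largest right endpoint of an $F_i$-interval that contains $m_j$. Every $i$-block is included in an $F_i$-interval, and every $F_i$-interval meets at most two $i$-blocks.

Choose intervals $J_1<J_2<\dots$ such that $J_i$ is the union of $3i$ consecutive $i$-blocks and the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item\label{patch.a} Both $\mu_{i+1}$ and $\mu$ serve every test that occurs in a member of $F_{i+1}$ and whose interval meets $[\min J_i,\infty)$.
\item\label{patch.b} If $h\leq i$ and $J$ is an $(F_h,3i)$-window with $\min J\geq\min J_i$, then $\Delta_{F_h,J}(U_h,U_{i+1})<1/i$.
\end{enumerate}
Since $U_h\sim_{F_h}U_{i+1}$ for $h\leq i$, both conditions hold as soon as $\min J_i$ is large enough.

We first give all the sequences the same type. For $i\geq2$ let
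\[
L_i=[\min J_{i-1},\max J_i].
\]
Let $v_{i,n}$ be the permutation of $\Lambda_n$ that exchanges $\mu_i(n,l)$ and $\mu(n,l)$ for every $l$ and fixes all other slots. By \ref{patch.a} for $i-1$ and Lemma~\ref{L.neutral}\eqref{N.2}, for a large enough $s$ the unitary $v_i=\prod_{n>s}v_{i,n}$ belongs to $\cN(F_i,L_i)$. Let $U'_i(m)=v_iU_i(m)v_i^*$. Since $v_{i,n}u_{\mu_i,n}v_{i,n}^*=u_{\mu,n}$, the sequence $U'_i$ has type $\mu$. Moreover,
\begin{equation}\label{Eq.zero}
\Delta_{F_i,L_i}(U_i,U'_i)=0.
\end{equation}

Next we connect $U'_i$ to $U'_{i+1}$ over $J_i$, for $i\geq2$. The interval $J_i$ is an $(F_i,3i)$-window included in $L_i\cap L_{i+1}$. By \ref{patch.b} and \eqref{Eq.zero}, there is a unitary $V\in\cN(F_i,J_i)$ such that
\begin{equation}\label{Eq.V}
\|VU'_i(m)V^*-U'_{i+1}(m)\|<1/i\quad\text{for all }m\in J_i .
\end{equation}
Choose $s$ above the marks involved in $\cN(F_i,J_i)$, and so large that \eqref{Eq.type} holds for $U'_i(m)$ and $U'_{i+1}(m)$ for all $m\in J_i$. Truncate the difference in \eqref{Eq.V} at $s$, and multiply the result by $u_\mu^{>s}$, which commutes with $\cW^{\leq s}$. This shows that \eqref{Eq.V} remains true with $V^{\leq s}$ in place of $V$. By Lemma~\ref{L.neutral}\eqref{N.1}, $V^{\leq s}$ belongs to the finite-dimensional algebra $\cN(F_i,J_i)\cap\cW^{\leq s}$. Hence this algebra contains unitaries $V_{i,\lambda}$, for $0\leq\lambda\leq1$, with
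\[
V_{i,0}=1,\qquad V_{i,1}=V^{\leq s},\qquad\|V_{i,\lambda}-V_{i,\lambda'}\|\leq\pi|\lambda-\lambda'| .
\]

Let $J'_i$ be the union of the middle $i$ blocks of $J_i$. For $m\in J_i$, let $\lambda(m)=0$ if $m$ is to the left of $J'_i$, let $\lambda(m)=j/i$ if $m$ is in the $j$-th block of $J'_i$, and let $\lambda(m)=1$ if $m$ is to the right of $J'_i$. Define
\[
U(m)=
\begin{cases}
U'_2(m)&\text{if $m<\min J'_2$,}\\
V_{i,\lambda(m)}U'_i(m)V_{i,\lambda(m)}^*&\text{if $m\in J'_i$ and $i\geq2$,}\\
U'_i(m)&\text{if $\max J'_{i-1}<m<\min J'_i$ and $i\geq3$.}
\end{cases}
\]
Each $V_{i,\lambda}$ belongs to some $\cW^{\leq s}$, and so $U$ has type $\mu$. By \eqref{Eq.V} for $V_{i,1}$,
\begin{equation}\label{Eq.U}
\|U(m)-V_{i,\lambda(m)}U'_i(m)V_{i,\lambda(m)}^*\|<1/i\quad\text{for all $i\geq2$ and $m\in J_i$.}
\end{equation}

It remains to prove that $U\sim_{F_h}U_h$ for every $h$. Fix $h$ and $r$, and let $J$ be an $(F_h,r)$-window with $\min J$ large. We claim that for some $i$, which tends to infinity with $\min J$, we have
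\begin{equation}\label{Eq.claim}
J\subseteq L_i\quad\text{and}\quad\Delta_{F_h,J}(U,U'_i)\leq(1+4\pi r)/i .
\end{equation}
If $J$ lies between $J'_{i-1}$ and $J'_i$ for some $i$, then $J\subseteq L_i$ and $U$ agrees with $U'_i$ on $J$. Otherwise $J$ meets some $J'_i$, and we may assume that $i\geq\max(h,2r)$. Since $J$ meets at most $2r$ of the $i$-blocks, it is included in $J_i$, and $\lambda$ varies by at most $2r/i$ on it. Pick $m_0\in J$. By \eqref{Eq.U}, the unitary $V_{i,\lambda(m_0)}\in\cN(F_i,J_i)\subseteq\cN(F_h,J)$ witnesses \eqref{Eq.claim}.

Once $i>\max(h,r)$, we can combine \eqref{Eq.claim}, \eqref{Eq.zero}, and \ref{patch.b} for $i-1$ to obtain
\[
\Delta_{F_h,J}(U,U_h)\leq\frac{1+4\pi r}{i}+\frac1{i-1}.
\]
The right-hand side tends to $0$ as $\min J\to\infty$.
\end{proof}

\section{The isomorphism}\label{S.iso}

Let $D=\overline{\bigcup_mP_mRP_m}$, and identify $\cM(D)$ with the idealizer of $D$ in $R$. For every $\gamma$, the algebras $A_\gamma\subseteq D$ share the approximate unit $(P_m)$. Hence $\cM(A_\gamma)\subseteq\cM(D)$ and $\cM(A_\gamma)\cap D=A_\gamma$, and we regard $\cQ(A_\gamma)$ as a subalgebra of $\cQ(D)$. Since $\cW$ commutes with every $p_m$, we can identify a sequence $U$ with the unitary $\sum_mp_mU(m)$ in $\cM(D)$. Its image in $\cQ(D)$ is denoted $\dot U$.

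\begin{lemma}\label{L.decide}
Suppose that $U$ has type $\mu$ and that $\mu$ serves a requirement $\rho$. Then there are a marking of $\rho$ and multipliers $y\in\cM(A_0)$ and $y'\in\cM(A_\beta)$ such that every $U'$ with $U'\sim_{\{\rho\}}U$ satisfies
\[
U'z_{\rho,\beta}U'^*-y\in D\quad\text{and}\quad U'^*z_{\rho,0}U'-y'\in D .
\]
\end{lemma}

\begin{proof}
Let $t_j=(I_j,c_j,x_j)$ be the tests of $\rho$. Choose $s_j\geq c_j$ so large that \eqref{Eq.type} holds with $s=s_j$ for all $m\in I_j$ and, if $\mu$ serves $t_j$, so that the conclusion of Lemma~\ref{L.shift} holds for $t_j$ and $s_j$. This is the marking. Let
\[
g_j=\sum_{m\in I_j}p_mU(m)^{\leq s_j}.
\]
This is a unitary in $p_{I_j}C_{s_j}p_{I_j}$, and $Up_{I_j}=g_ju_\mu^{>s_j}$. Let $\beta_j^-$ agree with $\beta$ on $[1,s_j]$ and vanish above $s_j$, and let $\beta_j^+=\beta-\beta_j^-$. Then $B_{\beta_j^-}=B_0$ and $B_{\beta_j^+}=B_\beta$. Therefore
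\[
y=\sum_jg_jx_j(T_{\beta_j^-,c_j})g_j^*\in\cM(A_0),\qquad y'=\sum_jg_j^*x_j(T_{\beta_j^+,c_j})g_j\in\cM(A_\beta).
\]

Suppose that $U'\sim_{\{\rho\}}U$. Each $I_j$ is a $(\{\rho\},1)$-window, so there are unitaries $V_j\in\cN(t_j,s_j)$ such that $\|(U'-V_jUV_j^*)p_{I_j}\|\to0$. Let $W_j=V_ju_\mu^{>s_j}V_j^*$. Both $V_j$ and $W_j$ commute with $g_j$, and so
\[
\|U'p_{I_j}-g_jW_j\|\to0 .
\]
Apply Lemma~\ref{L.shift} with $(\gamma,\gamma')=(\beta,\beta_j^-)$ and with $(\gamma,\gamma')=(\beta_j^+,0)$. For all but finitely many $j$, both
\[
\|W_jx_j(T_{\beta,c_j})W_j^*-x_j(T_{\beta_j^-,c_j})\|\quad\text{and}\quad\|W_j^*x_j(T_{0,c_j})W_j-x_j(T_{\beta_j^+,c_j})\|
\]
are at most $7\e(t_j)$. Thus $U'z_{\rho,\beta}U'^*-y$ and $U'^*z_{\rho,0}U'-y'$ are block-diagonal with respect to the projections $p_{I_j}$, and the norms of their blocks tend to $0$. Hence they belong to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{main.2}]
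Since $\beta$ is arbitrary, it suffices to prove that $\cQ(A_\beta)\cong\cQ(A_0)$. There are $2^{\aleph_0}$ requirements, and by $\CH$ we can enumerate them as $\rho_\xi$, for $\xi<\aleph_1$. We recursively choose a selection $\mu_\xi$, a sequence $U_\xi$ of type $\mu_\xi$, and a marking of $\rho_\xi$, subject to the following conditions.
\begin{enumerate}[label=(\roman*)]
\item\label{rec.1} The selection $\mu_\xi$ serves $\rho_\zeta$ for all $\zeta\leq\xi$.
\item\label{rec.2} The marking of $\rho_\xi$ is the one that Lemma~\ref{L.decide} provides for $U_\xi$.
\item\label{rec.3} If $\zeta\leq\xi$ and $F$ is a finite nonempty subset of $\{\rho_{\zeta'}\mid\zeta'\leq\zeta\}$, then $U_\xi\sim_FU_\zeta$.
\end{enumerate}

At stage $\xi$, Lemma~\ref{L.serve} gives $\mu_\xi$ as in \ref{rec.1}. If $\xi=0$, let $U_0(m)=u_{\mu_0}^{>0}$ for all $m$. If $\xi>0$, choose a nondecreasing sequence $(\zeta_i)$ cofinal in $\xi$; it is eventually constant when $\xi$ is a successor. Choose increasing finite nonempty sets $F_i\subseteq\{\rho_\zeta\mid\zeta\leq\zeta_i\}$ whose union is $\{\rho_\zeta\mid\zeta<\xi\}$. Proposition~\ref{P.patch} gives $U_\xi$ of type $\mu_\xi$ such that $U_\xi\sim_{F_i}U_{\zeta_i}$ for all $i$. Given $\zeta<\xi$ and $F$ as in \ref{rec.3}, pick $i$ such that $\zeta\leq\zeta_i$ and $F\subseteq F_i$. Then $U_\xi\sim_FU_{\zeta_i}\sim_FU_\zeta$, and so \ref{rec.3} holds. Finally, mark $\rho_\xi$ according to \ref{rec.2}. This completes the recursion.

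For all $\xi\geq\zeta$ we have $U_\xi\sim_{\{\rho_\zeta\}}U_\zeta$. By Lemma~\ref{L.decide} and Lemma~\ref{L.span}, for every $a\in\cQ(A_\beta)$ the sequence $(\dot U_\xi a\dot U_\xi^*)_{\xi<\aleph_1}$ is eventually constant, and its eventual value $\Phi(a)$ belongs to $\cQ(A_0)$. Likewise, for every $b\in\cQ(A_0)$ the sequence $(\dot U_\xi^*b\dot U_\xi)_{\xi<\aleph_1}$ has an eventual value $\Psi(b)\in\cQ(A_\beta)$. On any finite set, $\Phi$ and $\Psi$ agree with conjugation by $\dot U_\xi$ and by $\dot U_\xi^*$, respectively, for all large $\xi$. They are therefore mutually inverse $^*$-homomorphisms.
\end{proof}

\section{Consequences and a question}\label{S.final}

\begin{proof}[Proof of Corollary~\ref{C.ee}]
By Theorem~\ref{T.main}\eqref{main.1}, the algebras $A_\beta$ fall into $2^{\aleph_0}$ stable isomorphism classes. Force with the countable partial functions from $\aleph_1$ into $\{0,1\}^\bbN$. This forcing makes $\CH$ true and adds no new countable sequences of elements of the ground model. It therefore changes neither the construction in \S\ref{S.algebras}, nor the coronas $\cQ(A_\beta)$, nor the values of sentences in them. In the extension the coronas are isomorphic, by Theorem~\ref{T.main}\eqref{main.2}. Hence they have the same theory in the ground model.
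\end{proof}

A simple \cstar-algebra with an increasing approximate unit $(P_m)$ of projections has \emph{continuous scale} if for every nonzero positive $a$ there is $m$ such that $P_{m'}-P_m\precsim a$ for all $m'>m$, where $\precsim$ is Cuntz subequivalence. Lin proved that a separable, simple, nonunital, nonelementary \cstar-algebra with continuous scale has a simple and purely infinite corona (\cite{Lin91}, \cite{Lin04}).

\begin{proposition}
Every $A_\beta$ has a bounded faithful trace and is not exact. Its corona is simple and purely infinite.
\end{proposition}

\begin{proof}
The trace is inherited from $R$. The first $d$ entries of $T_\beta$ generate a copy of the \cstar-algebra generated by the range of $\bigoplus_n\sigma_n$. Wassermann's argument (\cite{Wa}, see also \cite[\S 4]{Fa}) shows that this algebra is not exact, for any infinite family of inequivalent finite-dimensional irreducible representations of a property (T) group. Since $B_\beta$ embeds into $A_\beta\otimes\cK$, the algebra $A_\beta$ is not exact, and in particular it is not elementary.

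Let $a\in A_\beta$ be positive and of norm $1$. Choose a positive element $a'=x(T_{\beta,c})$, for a polynomial $x$ over some $C_c$, with $\|a-a'\|<\frac14$. By \eqref{Eq.norm} there is a projection $q$ that commutes with $a'$ and satisfies $a'q\in C$ and $\|a'q\|>\frac12$. Then
\[
0\neq(a'q-\tfrac14)_+\leq(a'-\tfrac14)_+\precsim a .
\]
A nonzero positive element of the UHF algebra $C$ Cuntz dominates every projection in $C$ of sufficiently small trace. Hence $1-P_m\precsim a$ for large $m$, and $A_\beta$ has continuous scale.
\end{proof}

The summability of the traces of the projections $p_m$ is what makes Lemma~\ref{L.serve} work, and the representations used in Lemma~\ref{L.gap} rule out exactness. Our construction therefore does not answer the following.

\begin{question}\label{Q}
Assume $\CH$. Are there simple, separable, stable \cstar-algebras that are not isomorphic but have isomorphic coronas? Can the algebras in Theorem~\ref{T.main} be chosen to be nuclear?
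\end{question}

\end{document}
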